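\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{theorema}{Theorem A}
\theoremstyle{definition}
\newtheorem*{question*}{Open Questions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Nonexistence of Needle Crystals]
{Nonexistence of Needle Crystals in Laplacian Growth with Isotropic Surface Tension in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the one-sided model of Laplacian growth in the plane has
no symmetric needle crystal when the surface tension is isotropic,
whatever its size. This was known for small surface tension and
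interfaces close to an Ivantsov parabola. The result follows from a
classification of the even traveling waves with bounded gradient.
Needles with a corner at the tip are also treated.
\end{abstract}

\maketitle

\section{Introduction}

A crystal growing into a supersaturated liquid often advances as a
needle with a smooth tip and a constant speed. Deciding which needles
are possible is a basic problem in the theory of pattern formation; see
the survey \cite{kkl}. We study it for the one-sided model at zero
P\'eclet number, also known as Laplacian growth or the one-phase
Mullins--Sekerka problem. The liquid carries a harmonic function $u$.
The interface moves with normal velocity $V=-\partial_\nu u$ and obeys
the Gibbs--Thomson law $u=-\sigma\kappa-\beta V$. Here
$\nu=(\nu_1,\nu_2)$ is the unit normal pointing into the liquid, and
$\kappa$ is the curvature, positive where the solid is convex. The
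constants $\sigma\ge0$ and $\beta\ge0$ are the surface tension and the
kinetic coefficient. If $u$ is read as a pressure, the same equations
describe a viscous finger in an unbounded Hele-Shaw cell.

A wave traveling in the $x$ direction with speed $c>0$ consists of a
liquid region $\Omega\subset\R^2$, with boundary $\Gamma$, and a
function $u$ such that
\begin{equation}\label{wave}
\Delta u=0\ \text{ in }\Omega,\qquad
-\partial_\nu u=c\nu_1,\quad u=-\sigma\kappa-\beta c\nu_1\ \text{ on }\Gamma .
\end{equation}
We assume that the solid grows at every point of $\Gamma$ and is
symmetric about its axis. Precisely,
\begin{equation}\label{graph}
\Omega=\{(x,y):x>f(y)\},\qquad f:\R\to\R,\quad f(-y)=f(y).
\end{equation}
The only condition imposed at infinity is
\begin{equation}\label{lip}
u\in C^1(\overline\Omega),\qquad \sup_\Omega|\nabla u|<\infty .
\end{equation}
A \emph{needle crystal} is a solution of \eqref{wave}--\eqref{lip} with
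$f\in C^2(\R)$ for which $f$ is unbounded or $\nabla u\to0$ at
infinity. When $\sigma=\beta=0$ the parabolas of Ivantsov \cite{iv},
\[
f(y)=-\frac{y^2}{2R},\qquad u=cR-c\re\sqrt{R^2+2R(x+iy)},\qquad R>0,
\]
have both properties.

For small $\sigma/(cR^2)$ each parabola can be corrected to a formal
solution, to all orders in this parameter. The theory of microscopic
solvability predicts that an exponentially small term nevertheless
prevents a smooth tip, unless the surface tension is anisotropic. See
\cite{bp}, \cite{bhl}, \cite{ta}, and \cite{mi} for the one-sided
model. The computations of Meiron \cite{me} for the two-sided model
indicate that the obstruction is not confined to small surface tension.
The prediction may be put as follows (compare \cite{bhpt}).

\begin{conjecture*}
For every positive isotropic surface tension, a symmetric steady
interface with Ivantsov tails has a convex corner at its tip. In
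particular there is no smooth needle crystal.
\end{conjecture*}

Much of the rigorous work concerns the geometric model, in which the
field $u$ is discarded and the tangent angle solves
$\varepsilon\theta'''+\theta'=\cos\theta$. Kruskal and Segur \cite{ks}
computed the exponentially small obstruction for this equation. The
absence of monotone needles was proved by Amick and McLeod \cite{am} and
by Hammersley and Mazzarino \cite{hm}; see also \cite{tr}. For the
nonlocal problem \eqref{wave}, the best result known to us is the
following perturbative one. We refer to the original papers for the
function spaces, and we shall not use it.

\begin{theorema}[Xie \cite{x1}, \cite{x2}]
Let $\beta=0$, and let $\sigma/(cR^2)>0$ be sufficiently small. There is
no symmetric needle crystal whose slope is close to that of the Ivantsov
parabola of radius $R$ and whose curvature decays at a suitable
algebraic rate.
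\end{theorema}

The rigorous selection results for Saffman--Taylor fingers in \cite{tx}
and for Hele-Shaw bubbles in \cite{bgg} also require small surface
tension. Our main theorem has no smallness assumption. It does not
compare $\Gamma$ with a parabola, and it puts no restriction on the
number of tips or on the convexity of $\Gamma$.

\begin{theorem}\label{main}
Let $c>0$, $\sigma>0$ and $\beta\ge0$. Suppose that $f\in C^2(\R)$ and
$u$ satisfy \eqref{wave}, \eqref{graph} and \eqref{lip}. Then
$u=-cx+C$ for some constant $C$, and $f$ is a bounded solution of
\begin{equation}\label{rigid}
\frac{\sigma f''}{(1+f'^2)^{3/2}}-\frac{\beta c}{(1+f'^2)^{1/2}}+cf=C .
\end{equation}
In particular, there is no needle crystal.
\end{theorem}

Conversely, every even solution of \eqref{rigid} on $\R$ gives a
traveling wave with $u=-cx+C$, so the classification is complete. For
$\beta=0$ these waves are the flat front and the periodic capillary
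curves. In Theorem \ref{corner} we allow a corner at the tip, and show
that every other solution has one and that it is convex. This proves the
conjecture for the one-sided model at zero P\'eclet number. We make no
claim about the two-sided model or about positive P\'eclet numbers.

The proof continues the tangent angle to complex values of the
arclength. This idea comes from the work on the geometric model,
especially \cite{ks} and \cite{am}. It is also known that the continued
Gibbs--Thomson law is an ordinary differential equation of Harry Dym
type; see \cite{ka}, and \cite{bgg} for a recent use. The new point is
that the nonlocal term in this equation has an imaginary part of fixed
sign. This gives a maximum principle on complex lines transversal to the
interface, for every $\sigma>0$. We move such a line from infinity down
to the tip, much as in the method of moving planes \cite{se}. No
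exponentially small quantity has to be computed.

Section 2 contains the proof of Theorem \ref{main}. Section 3 deals with
needles that have a corner, and ends with some open questions.

\section{Nonexistence of Needle Crystals in $\R^2$}

After dividing lengths by $\sqrt{\sigma/c}$ and $u$ by $\sqrt{\sigma c}$
we may assume that $c=\sigma=1$. We keep the letter $\beta$ for the
rescaled kinetic coefficient. With Section 3 in mind, we assume in this
section only that the even function $f$ belongs to $C^2([0,\infty))$,
and that the boundary conditions hold for $y\neq0$.

The proof has three parts. We first show that, unless $u+x$ is constant,
$\Gamma$ becomes parallel to the axis and $\nabla u$ tends to zero at
infinity. We then continue the solution from the far end of $\Gamma$ to
a sector in the plane of complex arclength. Finally we extend the
continuation down to the tip by a sweeping argument.

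\subsection{Preliminary analysis of the interface}

Write $z=x+iy$. Let $\gamma(s)$, $s\in\R$, be the arclength
parametrization of $\Gamma$ with $\gamma(0)=f(0)$ and $\im\gamma$
increasing. Then
\[
\gamma'=ie^{i\theta},\qquad \nu=e^{i\theta},\qquad \kappa=\theta',\qquad
\tan\theta=-f',\qquad |\theta|<\pi/2 .
\]
By $\theta(0)$ we mean $\theta(0+)$. We call $s\ge0$ \emph{regular} if
$s>0$, or if $s=0$ and $\theta(0)=0$. For regular $s$, the curve
$\Gamma$ is of class $C^2$ near $\gamma(s)$ and the boundary conditions
hold there. Put
\begin{equation}\label{k}
k(s):=-u(\gamma(s))=\theta'(s)+\beta\cos\theta(s).
\end{equation}
This is an even, continuous function.

The harmonic function $u+x$ has zero normal derivative on $\Gamma$.
Since $\Omega$ is simply connected, there is a holomorphic function
$W\in C^1(\overline\Omega)$ with $\re W=u+x$ in $\Omega$ and $\im W=0$
on $\Gamma$. Define
\[
a:=1-2W'=-1-2(u_x-iu_y),\qquad q(s):=-\frac{d}{ds}W(\gamma(s)).
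\]
The function $a$ is holomorphic in $\Omega$, and bounded and continuous
on $\overline\Omega$. The function $q$ is real. On $\Gamma$ we have
$k=x-W$, and so
\begin{equation}\label{bdry}
W'(\gamma)=iqe^{-i\theta},\qquad k'=q-\sin\theta .
\end{equation}

\begin{lemma}\label{bounded}
The functions $k$ and $\theta'$ are bounded, and
$|W(z)|\le C(1+|z|)$ in $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{lip}, $k$ is Lipschitz. Since $|\theta|<\pi/2$, \eqref{k}
gives $|\int_s^{s+1}k|\le\pi+\beta$ for $s\ge0$. Hence $k$ is bounded,
and then so is $\theta'$. It follows that $|W|\le|z|+C$ on $\Gamma$. To
estimate $W$ in $\Omega$, join $z$ to a nearest point of $\Gamma$ and
use the bound on $W'$.
\end{proof}

If $W$ is constant, then $u=-x+C$. \emph{From here until the end of the
proof of Proposition \ref{sign} we assume that $W$ is not constant.} Let
$\HH=\{\zeta=\xi+i\eta:\xi>0\}$.

\begin{lemma}\label{conformal}
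There is a conformal map $\chi$ of $\HH$ onto $\Omega$, extending to a
homeomorphism of the closures, with
$\chi(\bar\zeta)=\overline{\chi(\zeta)}$, $\chi(0)=\gamma(0)$ and
$\chi(\infty)=\infty$, such that
\begin{equation}\label{chi}
W(\chi(\zeta))=\tfrac12\zeta^2+B,\qquad
\chi(\zeta)=\tfrac12\zeta^2+m\zeta+B+g(\zeta).
\end{equation}
Here $m$ and $B$ are real constants and $\re g$ is bounded.
\end{lemma}

\begin{proof}
A map $\chi$ with the stated symmetry and boundary behavior exists by
the theorems of Riemann and Carath\'eodory. Let $g$ be the holomorphic
function in $\HH$ whose real part is the Poisson integral of the bounded
even function $-u(\chi(i\eta))$, normalized so that $g$ is real on the
real axis. The growth theorem for univalent functions (see \cite{po})
gives $|\chi|\le C(|\zeta+1|^2/\xi)^2$. Since $\re g$ is bounded,
$|g|\le C|\zeta+1|^2/\xi$.

Consider $F_1=W\circ\chi$ and $F_2=\chi-F_1-g$. Both $\im F_1$ and
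$\re F_2$ are continuous on $\overline\HH$ and vanish on the imaginary
axis. By reflection and Lemma \ref{bounded}, $F_1$ and $F_2$ are entire
functions with
\[
|F_j(\zeta)|\le C(1+|\zeta|)^4\,\xi^{-2}.
\]
Apply the mean value inequality to the subharmonic function
$|F_j|^{1/4}$ on the disc with center $\zeta$ and radius $1+|\zeta|$. As
$|\xi|^{-1/2}$ is locally integrable, we get
$|F_j(\zeta)|\le C(1+|\zeta|)^2$. Thus
\[
F_1=\tfrac12A\zeta^2+iA_1\zeta+B,\qquad F_2=iA_2\zeta^2+m\zeta+iA_3,
\]
with real constants. The sum $F_1+F_2=\chi-g$ is real on the positive
real axis, so $A_1=A_2=A_3=0$. We have $A\neq0$ because $W$ is not
constant, and then $A>0$ because $\chi(\xi)\to+\infty$ as
$\xi\to\infty$. A dilation of $\zeta$ makes $A=1$.
\end{proof}

In particular $W(\bar z)=\overline{W(z)}$. The next lemma is the sign
condition on which the sweeping argument rests.

\begin{lemma}\label{pick}
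We have $\im a\le0$ in $\overline\Omega\cap\{y\ge0\}$.
\end{lemma}

\begin{proof}
On the upper half of $\Gamma$ we have $W=B-\eta^2/2$ with $\eta>0$
increasing in $s$. Hence $q\ge0$ there, and
$\im W'=q\cos\theta\ge0$ by \eqref{bdry}. On the axis $\im W'=0$. Since
$\im W'$ is bounded and harmonic, the maximum principle gives
$\im W'\ge0$ in $\Omega\cap\{y>0\}$.
\end{proof}

\subsection{The flux estimate and the behavior at infinity}

The flux $-\partial_\nu u=\cos\theta$ through $\Gamma$ is positive. This
allows us to estimate it by a logarithmic cut-off.

\begin{lemma}\label{infinity}
As $s\to+\infty$ we have $\theta(s)\to\pi/2$ and $k(s)\to0$. Moreover,
$a(z)\to-1$ as $|z|\to\infty$ in $\overline\Omega$.
\end{lemma}

\begin{proof}
By \eqref{chi}, $u\circ\chi=-m\xi-\re g$. So there is a constant $M$
with $1\le M-u\le2M$ on $\chi(\{0\le\xi\le1\})$. For $\eta_0>2$ and
$0<\delta<1$, define $\psi$ on $\overline\Omega$ by
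\[
\psi(\chi(\zeta))=\min\Bigl\{1,\Bigl(\frac{\log|\zeta-i\eta_0|}{\log\delta}\Bigr)_{\!+}\Bigr\}.
\]
Its support is compact and avoids the tip. It is Lipschitz by the
Kellogg--Warschawski theorem (see \cite{po}), and
$\int_\Omega|\nabla\psi|^2=\pi/\log(1/\delta)$ by conformal invariance.
Green's formula gives
\begin{equation}\label{flux}
\begin{split}
\int_\Gamma\psi^2(M-u)\cos\theta\,ds
&=\int_\Omega\bigl(2\psi(M-u)\nabla u\cdot\nabla\psi-\psi^2|\nabla u|^2\bigr)\\
&\le\int_\Omega(M-u)^2|\nabla\psi|^2\le\frac{4\pi M^2}{\log(1/\delta)} .
\end{split}
\end{equation}
On $\Gamma$ we have $x=B-\eta^2/2+k$, with $k$ bounded. If
$\gamma(s)=\chi(i\eta_0)$, the arc $\gamma([s,s+1])$ therefore
corresponds to values of $\eta$ with $0\le\eta-\eta_0\le C/\eta_0$.
Taking $\delta=C/\eta_0$ in \eqref{flux}, we find that
$\int_s^{s+1}\cos\theta\to0$ as $s\to\infty$. Since $\theta$ is
Lipschitz, $\cos\theta\to0$. Since $x\to-\infty$ along $\Gamma$ and
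$dx/ds=-\sin\theta$, we conclude that $\theta\to\pi/2$.

Note that $\im\gamma(s)\to\infty$, because $f$ is defined on all of
$\R$. Thus for large $s$ the set $\Omega\cap B_1(\gamma(s))$ is the part
of the disc above a graph over the $x$-axis with uniformly bounded first
and second derivatives. In this set $\im W$ is harmonic and uniformly
bounded, and it vanishes on the graph. By the boundary $C^{1,1/2}$
estimate \cite[Section 8.11]{gt}, $q$ is uniformly continuous for large
$s$. By \eqref{bdry}, so is $k'$.

For each $h>0$, \eqref{k} gives $\int_s^{s+h}k\to0$. As $k$ is
Lipschitz, $k\to0$. As $k'$ is uniformly continuous, $k'\to0$ also. Then
\eqref{bdry} shows that $q\to1$ and $W'(\gamma(s))\to1$. By symmetry the
last limit also holds as $s\to-\infty$. The bounded function
$a\circ\chi$ is the Poisson integral of its boundary values, which tend
to $-1$ at both ends. Hence $a\to-1$ at infinity.
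\end{proof}

\subsection{The equations in complex arclength}

Along $\Gamma$ we have $d/dz=(ie^{i\theta})^{-1}d/ds$. By \eqref{k} and
\eqref{bdry}, the pair $(E,P)=(e^{i\theta},k)$ solves, along $\Gamma$,
the system
\begin{equation}\label{zsys}
\frac{dE}{dz}=P-\frac\beta2\Bigl(E+\frac1E\Bigr),\qquad
\frac{dP}{dz}=\frac12\Bigl(a(z)-\frac1{E^2}\Bigr).
\end{equation}
We regard $a$ as a given function, so that \eqref{zsys} is an ordinary
differential equation in $\overline\Omega$. Introduce a new independent
variable $\tau=t+is$ by $d\tau=dz/E$, and write $z=Z(\tau)$,
$E=e^{\phi(\tau)}$ and $P=K(\tau)$. Then \eqref{zsys} becomes
\begin{equation}\label{tsys}
Z'=e^\phi,\qquad \phi'=K-\beta\cosh\phi,\qquad
K'=\tfrac12\bigl(a(Z)e^\phi-e^{-\phi}\bigr),
\end{equation}
and the interface corresponds to the data
\begin{equation}\label{data}
Z(is)=\gamma(s),\qquad \phi(is)=i\theta(s),\qquad K(is)=k(s).
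\end{equation}

Let $D\subset\{t\ge0\}$ be a convex set containing a half-disc centered
on the imaginary axis. A \emph{continuation} on $D$ is a triple
$(Z,\phi,K)$ with the following properties. It is continuous on $D$ and
holomorphic in the interior. It satisfies $Z(\tau)\in\Omega$ for $t>0$.
It solves \eqref{tsys} in the interior, and \eqref{data} holds whenever
$is\in D$.

If the domains of two continuations have such a half-disc in common,
then the continuations agree wherever both are defined. Indeed, their
difference vanishes on a segment of the imaginary axis, so the
reflection principle and the identity theorem apply.

\begin{lemma}\label{local}
If $s_0$ is regular, there is a continuation on some half-disc
$\{|\tau-is_0|<r,\ t\ge0\}$.
\end{lemma}

\begin{proof}
Let $p=\gamma(s_0)$ and $U=\overline\Omega\cap\overline{B_r(p)}$. For
small $r$ this is a closed Jordan domain, each of whose points is joined
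to $p$ by a path in $U$ of length at most $Cr$. Apply Picard's iteration
in the space of functions continuous on $U$ and holomorphic in its
interior. For small $r$ we obtain a solution $(E,P)$ of \eqref{zsys}, of
class $C^1$ on $U$, equal to $(e^{i\theta(s_0)},k(s_0))$ at $p$. By
uniqueness for the equation along $\Gamma$, it equals $(e^{i\theta},k)$
on $\Gamma\cap U$.

The function $T(z)=is_0+\int_p^z dz'/E(z')$ satisfies
$T(\gamma(s))=is$ and $\partial_\nu T=1$ on $\Gamma\cap U$. It is
therefore a diffeomorphism from a neighborhood of $p$ in
$\overline\Omega$ onto a neighborhood of $is_0$ in $\{t\ge0\}$. Take
$Z=T^{-1}$, $\phi=\log E(Z)$ and $K=P(Z)$.
\end{proof}

\subsection{Continuation to a sector}

We next continue the far end of $\Gamma$ to a sector whose opening is
larger than $\pi/2$. Such a sector contains the far end of every
half-line $\{t\ge0,\ s=\mathrm{const}\}$.

\begin{lemma}\label{sector}
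There are $s_1>0$, $\alpha\in(0,\pi/4)$ and a continuation on
\[
\cS=\{is_1+re^{i\vartheta}:r\ge0,\ -\alpha/2\le\vartheta\le\pi/2\}
\]
such that $|\im\phi-\pi/2|\le\pi/4$ on $\cS$.
\end{lemma}

\begin{proof}
\emph{Step 1: the linear part.} For $X=(E-i,P)$ the system
\eqref{zsys} reads
\[
\frac{dX}{dz}=\begin{pmatrix}-\beta&1\\ i&0\end{pmatrix}X
+\begin{pmatrix}0\\ (a+1)/2\end{pmatrix}+N(X),
\]
where $N$ is holomorphic near $0$ and $N(X)=O(|X|^2)$. The eigenvalues
of the matrix are $\omega_1$ and $-\omega_2$, where
\[
\omega_2=\tfrac12\bigl(\beta+\sqrt{\beta^2+4i}\bigr),\qquad \omega_1=i/\omega_2 .
\]
Both $\omega_1$ and $\omega_2$ lie in the open first quadrant. Fix
$\alpha>0$ smaller than $\arg\omega_1$ and $\arg\omega_2$; then
$\alpha<\pi/4$. There is $c_0>0$ such that
\begin{equation}\label{cone}
\re(\omega_je^{i\vartheta})\le-c_0\qquad
\text{for }\ \pi/2-\alpha\le\vartheta\le\pi,\quad j=1,2 .
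\end{equation}
In a basis of eigenvectors the system is
\[
X_1'=\omega_1X_1+h_1(z,X),\qquad X_2'=-\omega_2X_2+h_2(z,X),
\]
where $|h_j(z,0)|\le C|a(z)+1|$ and $|D_Xh_j|\le C|X|$ for small $X$.
In this proof the constants $C$ depend only on $\beta$.

\emph{Step 2: a solution in the $z$-plane.} Let $\delta>0$ be small. By
Lemma \ref{infinity} we can choose $s_1$, with $p=\gamma(s_1)$, so that
\[
|e^{i\theta}-i|+|k|\le\delta\ \text{ for }s\ge s_1,\qquad
|a+1|\le\delta\ \text{ in }\overline\Omega\cap\{y\ge\im p\}.
\]
Let $\Gamma_1=\gamma([s_1,\infty))$ and let $L$ be the ray from $p$ in
the direction $e^{i(\pi/2-\alpha)}$. Let $\Sigma\subset\overline\Omega$
be the closed region above $\Gamma_1\cup L$. It is the epigraph of a
function of $x$ with Lipschitz constant $\cot\alpha$. Denote by $X^0$
the value of $X$ on $\Gamma_1$ given by $(e^{i\theta},k)$.

We solve on $\Sigma$ the equations
\begin{equation}\label{integral}
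\begin{split}
X_1(z)&=X_1^0(p)e^{\omega_1(z-p)}+\int_p^ze^{\omega_1(z-z')}h_1(z',X(z'))\,dz',\\
X_2(z)&=-\int_z^{z+i\infty}e^{\omega_2(z'-z)}h_2(z',X(z'))\,dz',
\end{split}
\end{equation}
among bounded continuous functions that are holomorphic in the interior.
The first integral does not depend on the path. We may take a path that
follows $\Gamma_1$ or $L$ and then goes vertically up to $z$. Its
tangent directions lie in the range of \eqref{cone}, as does the
direction of the vertical ray in the second integral. Hence
$|e^{\omega_1(z-p)}|\le1$, and both kernels have integrals of modulus at
most $1/c_0$. So the right side of \eqref{integral} is a contraction of
the ball $\{\sup|X|\le C_1\delta\}$, if $C_1=C_1(\beta)$ is large and
then $\delta$ is small. Its fixed point $X$ solves \eqref{zsys} in
$\Sigma$.

We claim that $X=X^0$ on $\Gamma_1$. Let $z\in\Gamma_1$. The part of
$\Gamma_1$ beyond $z$ and the vertical ray from $z$ enclose a region in
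which $\arg(z'-z)\in[\pi/2,\pi]$. There the second kernel is at most
$e^{-c_0|z'-z|}$ in modulus. By Cauchy's theorem, both integrals in
\eqref{integral} may be taken along $\Gamma_1$. The function $X^0$ is a
bounded solution of the differential system along $\Gamma_1$. By
variation of constants it satisfies the same integral equations on
$\Gamma_1$. These equations again define a contraction of the ball of
radius $C_1\delta$, now in the bounded continuous functions on
$\Gamma_1$. The claim follows.

\emph{Step 3: change of variable.} Put
$T(z)=is_1+\int_p^zdz'/E(z')$ on $\Sigma$, so that $T(\gamma(s))=is$.
We have $|1/E+i|\le C\delta$, and any $z_1,z_2\in\Sigma$ are joined in
$\Sigma$ by a path of length at most $C|z_1-z_2|$. Therefore
\[
|T(z_1)-T(z_2)+i(z_1-z_2)|\le C\delta|z_1-z_2| .
\]
For small $\delta$ the map $T$ is injective and $T(\Sigma)$ is closed.
Also $\arg(T-is_1)=-\alpha+O(\delta)$ on $L$, so $T(\partial\Sigma)$
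misses the interior $\cS^\circ$ of $\cS$. Hence
$T(\Sigma)\cap\cS^\circ$ is open and closed in $\cS^\circ$. It contains
$T(p+i)$, and so $\cS\subset T(\Sigma)$. Take $Z=T^{-1}$,
$\phi=\log E(Z)$ and $K=P(Z)$ on $\cS$. Since $|E-i|\le C\delta$, the
bound on $\im\phi$ holds.
\end{proof}

\subsection{The sweeping procedure}

For $\lambda\ge0$ let $Q_\lambda=\{t+is:t\ge0,\ s>\lambda\}$, and write
$\phi=w+iv$. We call $\lambda$ \emph{admissible} if there is a
continuation on $Q_\lambda$ with
\begin{equation}\label{strip}
0<v<\pi\quad\text{in }Q_\lambda .
\end{equation}
By Lemma \ref{sector}, $s_1$ is admissible. For every admissible
$\lambda$ the continuation agrees with that of Lemma \ref{sector} on
$Q_\lambda\cap\cS$. With $t_*=s_1\cot(\alpha/2)$ we have
\begin{equation}\label{far}
\{t\ge t_*,\ s\ge0\}\subset\cS .
\end{equation}

Solutions of \eqref{tsys} can have movable singularities. We first show
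that \eqref{strip} keeps them off the boundary of $Q_\lambda$.

\begin{lemma}\label{closure}
If $\lambda$ is admissible and regular, then $(Z,\phi,K)$ extends
continuously to $\overline{Q_\lambda}$. The extension solves
\eqref{tsys} along the half-line $s=\lambda$, and $Z$ maps this
half-line into $\overline\Omega\cap\{y\ge0\}$.
\end{lemma}

\begin{proof}
Near $i\lambda$ the extension is given by Lemma \ref{local}. Fix
$0<r<r'$ and consider the points $\tau=t+i(\lambda+d)$ with
$r\le t\le r'$ and $0<d\le r$. By \eqref{strip}, the functions $e^\phi$
and $-e^{-\phi}$ have positive imaginary part in the disc with center
$t+i(\lambda+r)$ and radius $r$. The growth estimate for such functions
bounds their moduli at $\tau$ by $3r/d$ times their moduli at the
center. Hence
\[
|e^{\phi(\tau)}|+|e^{-\phi(\tau)}|\le C/d,
\]
with $C$ independent of $t$ and $d$. As $a$ is bounded, the third
equation of \eqref{tsys} gives $|K'|\le C/d$. Consequently
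\[
|K(\tau)|\le C\bigl(1+\log(r/d)\bigr),
\]
which is integrable in $d$. By the second equation,
\[
w_s=-\im\phi'=\beta\sinh w\,\sin v-\im K .
\]
Since $\beta\ge0$ and $\sin v>0$, this implies $\partial_s|w|\ge-|K|$
almost everywhere. Integrating from $\lambda+d$ to $\lambda+r$, we find
that $w$ is bounded.

Now \eqref{tsys} shows in turn that $Z'$, $K'$, $K$ and $\phi'$ are
bounded. So the triple is Lipschitz on the rectangle under
consideration, and extends continuously to $s=\lambda$. Because $a$ is
continuous on $\overline\Omega$, we may pass to the limit in the
integrated form of \eqref{tsys} along the lines $s=\lambda+d$. Finally
$\partial_t\im Z=e^w\sin v\ge0$, so
$\im Z(t+i\lambda)\ge\im\gamma(\lambda)\ge0$.
\end{proof}

\begin{lemma}\label{hopf}
If $\lambda$ is admissible and regular, then $0<v<\pi$ on
$\overline{Q_\lambda}$. In particular $\theta(\lambda)>0$.
\end{lemma}

\begin{proof}
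Consider $v$ as a function of $t\ge0$ on the half-line $s=\lambda$. We
have $0\le v\le\pi$, and $|v-\pi/2|\le\pi/4$ for $t\ge t_*$ by
\eqref{far}. By \eqref{tsys}, $v_t=\im K-\beta\sinh w\sin v$. At $t=0$
we have $w=0$ and $K=k(\lambda)\in\R$, so
\begin{equation}\label{neumann}
v_t(0)=0 .
\end{equation}
Differentiating once more, we obtain
\begin{equation}\label{veq}
v_{tt}+b_1v_t+b_0\sin v=\tfrac12e^w\,\im a(Z)\,\cos v,
\end{equation}
with the continuous coefficients
\[
b_1=\beta\sinh w\cos v,\qquad
b_0=\beta w_t\cosh w-\tfrac12\bigl(e^w\re a(Z)+e^{-w}\bigr).
\]
By Lemmas \ref{pick} and \ref{closure}, $\im a(Z)\le0$.

Suppose that $v$ takes one of the values $0$, $\pi$, and let $t_0$ be
the largest point at which it does. Put $\tilde v=v$ if $v(t_0)=0$, and
$\tilde v=\pi-v$ if $v(t_0)=\pi$. Then $\tilde v(t_0)=0$, and
$\tilde v>0$ for $t>t_0$. Also $\tilde v_t(t_0)=0$: for $t_0>0$ this
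holds because $t_0$ is an interior minimum, and for $t_0=0$ it is
\eqref{neumann}. In both cases the sign of the right side of \eqref{veq}
gives
\[
\tilde v_{tt}+b_1\tilde v_t\le|b_0|\,\tilde v\qquad\text{near }t_0 .
\]
Multiply by $\exp\int b_1$ and integrate twice from $t_0$. For small
$h>0$ this yields
\[
\max_{[t_0,t_0+h]}\tilde v\le Ch^2\max_{[t_0,t_0+h]}\tilde v,
\]
which is impossible. Hence $0<v<\pi$ on the half-line. The last
assertion follows from $v(i\lambda)=\theta(\lambda)$.
\end{proof}

\begin{lemma}\label{open}
If $\lambda>0$ is admissible, then so is some smaller number.
\end{lemma}

\begin{proof}
We first check that $Z$ does not return to $\Gamma$. For distinct
$\tau_1,\tau_2\in\overline{Q_\lambda}$,
\[
\frac{Z(\tau_2)-Z(\tau_1)}{\tau_2-\tau_1}
=\int_0^1e^{\phi(\tau_1+r(\tau_2-\tau_1))}\,dr
\]
has positive imaginary part, by Lemma \ref{hopf}. So $Z$ is injective on
$\overline{Q_\lambda}$. Let $t>0$. Then
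$\im Z(t+i\lambda)>\im\gamma(\lambda)$. If $Z(t+i\lambda)$ were on
$\Gamma$, it would equal $\gamma(s)=Z(is)$ for some $s>\lambda$,
contrary to injectivity. Thus $Z(t+i\lambda)\in\Omega$.

It follows that the right side of \eqref{tsys} is holomorphic near the
value of the triple at each point $\tau_0=t_0+i\lambda$ with $t_0>0$.
Cauchy's existence theorem gives a holomorphic solution, with this value
at $\tau_0$, in a disc centered at $\tau_0$. It agrees with
$(Z,\phi,K)$ on the vertical radius above $\tau_0$ by uniqueness, hence
on the upper half of the disc. At $\tau_0=i\lambda$ we use the half-disc
of Lemma \ref{local} instead. By Lemma \ref{hopf} we can shrink these
neighborhoods so that on each of them $0<v<\pi$, and $Z\in\Omega$ for
$t>0$.

Finitely many of them cover the segment $\{0\le t\le t_*,\ s=\lambda\}$.
For $t\ge t_*$ we use Lemma \ref{sector} and \eqref{far}. Any two of
these pieces that overlap do so in a convex set meeting $Q_\lambda$, so
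they agree on the overlap. Together they give a continuation satisfying
\eqref{strip} on $Q_{\lambda-\varepsilon}$, for some $\varepsilon>0$.
\end{proof}

\begin{proposition}\label{sign}
If $W$ is not constant, then $0$ is admissible, and $\theta(s)>0$ for
all $s\ge0$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the infimum of the admissible numbers. The
continuations on the sets $Q_\lambda$, $\lambda>\Lambda$, agree with
each other, so $\Lambda$ is admissible. By Lemma \ref{open},
$\Lambda=0$. Thus $\theta(s)=v(is)>0$ for $s>0$, and $\theta(0)\ge0$. If
$\theta(0)=0$, then $0$ is regular, and Lemma \ref{hopf} gives the
contradiction $\theta(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $f$ is even and belongs to $C^2(\R)$, we have $\theta(0)=0$. By
Proposition \ref{sign}, $W$ is constant, that is, $u=-x+C$. On $\Gamma$
this says that $x=C+k$, so $f$ is bounded by Lemma \ref{bounded}. In the
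original units $u=-cx+C$, and the last condition in \eqref{wave} is
\eqref{rigid}. As $f$ is bounded and $|\nabla u|=c$, the solution is not
a needle crystal.
\end{proof}

\section{Needles with a Corner at the Tip}

The numerical approach to the selection problem \cite{me} drops the
requirement that the tip be smooth, and regards the slope $f'(0+)$ as a
function of the parameters. Needle crystals correspond to the zeros of
this function. The argument of Section 2 determines its sign wherever it
is defined, and gives some further information on the shape.

\begin{theorem}\label{corner}
Let $c>0$, $\sigma>0$ and $\beta\ge0$. Suppose that $f$ is even and
belongs to $C^2([0,\infty))$, that \eqref{graph} and \eqref{lip} hold,
and that \eqref{wave} holds except at the tip. If $u+cx$ is not
constant, then the following assertions are true.

\begin{itemize}
\item[(i)] $f'(0+)<0$, and $f'(y)<0$ for all $y>0$. Thus the solid has a
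single tip, and the tip is a convex corner.

\item[(ii)] $f'(y)\to-\infty$ as $y\to+\infty$, and $\nabla u\to0$ at
infinity.

\item[(iii)] $\Gamma$ is real analytic away from the tip. At arclength
$s>0$ from the tip its curvature satisfies
$|\kappa|\le\sin\theta(s)/s$, where $\tan\theta=-f'$.
\end{itemize}
\end{theorem}

\begin{proof}
The assertions are invariant under scaling, so we take $c=\sigma=1$.
Part (i) is Proposition \ref{sign}, and part (ii) is Lemma
\ref{infinity}. For (iii), note that $\phi$ is defined on $Q_0$ and is
purely imaginary on the imaginary axis. The formula
$\phi(-\bar\tau)=-\overline{\phi(\tau)}$ extends it holomorphically to
the half-plane $\{s>0\}$, still with $0<\im\phi<\pi$. Hence $\theta$ is
real analytic for $s>0$. The function $E=e^\phi$ maps the upper
half-plane into itself, so $|E'(\tau)|\le\im E(\tau)/\im\tau$ by the
Schwarz--Pick lemma. At $\tau=is$ this is the stated bound.
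\end{proof}

Theorem \ref{corner} does not assert that needles with a corner exist.
The symmetry of $\Gamma$ was essential for Lemma \ref{pick}, and the
absence of diffusion in the solid was essential for the form of
\eqref{zsys}. This leaves the following problems.

\begin{question*}
Without the assumption that $f$ is even, is $u$ still affine for every
solution of \eqref{wave} and \eqref{lip} with $\sigma>0$ whose interface
is an entire $C^2$ graph? Does the nonexistence of needle crystals for
every $\sigma>0$ extend to the two-sided model at zero P\'eclet number,
or to axially symmetric crystals in $\R^3$?
\end{question*}

\end{document}
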